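\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newlist{enumlist}{enumerate}{1}
\setlist[enumlist]{label=\arabic*$^\circ$,leftmargin=4ex,topsep=0.5ex,itemsep=0.5ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
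\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\LARGE\bf Optimal paving over subfactors of finite index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We solve Popa's problem on the paving size of a finite index inclusion of II$_1$ factors $N\subset M$. For arbitrary finite subsets of $M$, the optimal error of a paving by $n$ projections of $N$ is exactly $2\sqrt{n-1}/n$, for every such inclusion, and averaging over $n$ unitaries does no better. For a fixed number of elements, the optimal error has order $1/n$. For one self-adjoint element and $N=M$, it equals $1/(n-1)$. We also show that the paving size for one element is not determined by the Jones index.
\end{abstract}

\section{Introduction}

By Dixmier's averaging theorem, every element of a II$_1$ factor can be brought arbitrarily close to its trace, in operator norm, by averaging unitary conjugates. S.~Popa proved a relative version in \cite{P99}: if $N\subset M$ are II$_1$ factors with finite Jones index, then every $x\in M$ can be averaged towards $E_{N'\cap M}(x)$ using only unitaries of $N$. In \cite{P22}, he asked how many unitaries are needed, and how many projections are needed if the average has to be a \emph{paving} $\sum_i p_ixp_i$ by a partition of $1$ in $N$.

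For $k$ self-adjoint elements and relative error $\eps$, these numbers are denoted $\rD_k$ and $\rn_k$, with $k=\infty$ referring to arbitrary finite sets (see Definition \ref{def.size}). Popa showed that
$$\eps^{-1}\leq \rD_k\leq \rn_k\leq \lceil 16\eps^{-2}\rceil\cdot\lceil 4[M:N]\eps^{-2}\rceil \; .$$
In \cite[Section 2]{P22}, he asked for the correct order in $\eps$, especially when $k=1$ and $k=\infty$. He also asked for exact values in some example, which was open even for $N=M$, and whether these invariants only depend on the index.

More is known when $N=M$. Every finite set admits a paving without error, but with no bound on the number of projections \cite{WFY23}, and elements with small $2$-norm were paved quantitatively in \cite{W26}. L.~Robert's recent theorem \cite{R26}, that strict comparison implies selflessness, can be combined with the norm estimate in \cite{PV15} to give the upper bound $\rn_\infty\leq\lceil 4\eps^{-2}\rceil$ for a single factor.

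In this paper, we answer Popa's three questions. For every finite index inclusion, we prove that
$$\rD_\infty=\rn_\infty=\bigl\lceil 2\eps^{-2}\bigl(1+\sqrt{1-\eps^2}\bigr)\bigr\rceil \; ,$$
except that an ambiguity of $1$ remains when the number inside the brackets is an integer (see Theorem \ref{thm.all} and Corollary \ref{cor.all}). For finite $k$, the order of magnitude is different: we show that
$$1+\eps^{-1}\leq \rD_k\leq\rn_k\leq C\eps^{-1} \; ,$$
where $C$ only depends on $k$ and $[M:N]$ (see Theorem \ref{thm.few}). The lower bound is sharp for $k=1$ and $N=M$ (see Proposition \ref{prop.one}). Finally, we give pairs of hyperfinite subfactors that have the same index, but different $\rn_1$ and different $\rD_1$ (see Theorem \ref{thm.index}).

Our starting point is the method of Popa and Vaes in \cite[Theorems 2.7 and 5.1]{PV14}. Free independence in a tracial ultrapower gives norm estimates there, and such estimates amount to \emph{so-paving}, that is, to norm estimates in $M$ outside a projection of small trace. Over a MASA, this projection cannot be removed in general \cite[Theorem 3.3]{PV14}. Over a finite index subfactor it can be removed at no cost, by an adaptation of Robert's argument that we give in Section 2.

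The main work consists in deciding when a free partition can be improved. For large sets it cannot, by a resolvent argument in Section 3. For $k$ elements it can: in Section 4, we conjugate the free partition by a unitary that cancels its entire error of order $n^{-1/2}$.

\section{From \emph{so}-paving to norm paving}

Throughout, $N\subset M$ is an inclusion of II$_1$ factors with $d=[M:N]<\infty$. We write $B=N'\cap M$ and denote by $E$ the trace preserving expectation onto $B$. Note that $E(a)=\tau(a)1$ for $a\in N$. A \emph{partition} is a finite family of projections with sum $1$.

We use the inequality $E_N(x)\geq d^{-1}x$, $x\in M_+$, of \cite{PP86}. It implies that nonzero projections of $B$ have trace at least $d^{-1}$. In particular, $B$ is finite dimensional and
\begin{equation}\label{eq.two}
|x|_2:=\|E(x^*x)\|^{1/2}\leq d^{1/2}\|x\|_2 \; .
\end{equation}
Also, every projection $q\in M$ is dominated by a projection of $N$ with trace at most $d\,\tau(q)$, namely the support of $E_N(q)$ (see \cite[Lemma 1.4]{P22}).

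\begin{definition}[\cite{P22}]\label{def.size}
Let $0<\eps<1$ and let $F\subset M$ be finite. We denote by $\rn(F,\eps)$ the smallest size of a partition $p_1,\ldots,p_n$ in $N$ such that
$$\Bigl\|\sum_{i=1}^n p_ixp_i-E(x)\Bigr\|\leq\eps\,\|x-E(x)\|\quad\text{for all}\;\; x\in F \; .$$
We define $\rD(F,\eps)$ in the same way, using averages $\frac1n\sum_{i=1}^n u_ixu_i^*$ with unitaries $u_i\in N$. The suprema over all sets of at most $k$ self-adjoint elements are denoted $\rn_k(N\subset M;\eps)$ and $\rD_k(N\subset M;\eps)$. For $k=\infty$, the suprema are taken over all finite subsets of $M$.
\end{definition}

If $w=\sum_j e^{2\pi i j/n}p_j$, then $\sum_j p_jxp_j=\frac1n\sum_{j=0}^{n-1}w^jxw^{-j}$. So $\rD_k\leq\rn_k$. It clearly suffices to consider \emph{centered} elements, i.e.\ those with $E(x)=0$. For real $n\geq2$, we put
$$\kappa_n=\frac{2\sqrt{n-1}}{n} \; .$$

We first collect the estimates that we need for a free partition. Point $1^\circ$ is known \cite[Corollary 3.5]{PV15}; see \cite[Lemma 1.1]{P22}.

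\begin{lemma}\label{lem.free}
Let $Q=A*_B(B\ot\C^n)$ be a tracial amalgamated free product, where $n\geq2$ and the minimal projections $p_1,\ldots,p_n$ of $\C^n$ have trace $t=1/n$. Put $\Phi(x)=\sum_i p_ixp_i$ and let $p$ be one of the $p_i$. There is a projection $P$ on $L^2(Q)$ such that the following holds for all $a\in A$ and all centered $x\in A$.
\begin{enumlist}
\item $\|pxp\|\leq\kappa_n\|x\|$.
\item $\|aP^\perp\|\leq|a|_2$ and $\|P^\perp xp\|\leq\sqrt t\,|x^*|_2$.
\item $\|ap\|\leq|a|_2+\sqrt t\,\|a\|$ and $\|pxp\|\leq\sqrt t\,(|x|_2+|x^*|_2)+t\|x\|$.
\item $P\Phi(x)P=t\,PxP$.
\end{enumlist}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the closed span of $B$ and the alternating centered words whose first letter lies in $A$. Then $P$ commutes with $B$. Centered elements of $A$ map the range of $P^\perp$ into the range of $P$, and centered elements of $B\ot\C^n$ map the range of $P$ into the range of $P^\perp$. Hence $P^\perp aP^\perp=E(a)P^\perp$ and $Pp_iP=tP$. So $t^{-1/2}p_iP$ is a partial isometry. Since the ranges of these $n$ partial isometries span $L^2(Q)$, we get $pPp=tp$. In particular, $\|Pp\|=\sqrt t$.

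The identity $P^\perp a^*aP^\perp=E(a^*a)P^\perp$ gives the first part of $2^\circ$, and $P^\perp x=P^\perp xP$ gives the second. For $3^\circ$, write $a=aP^\perp+aP$ and $x=PxP^\perp+P^\perp xP+PxP$. For $4^\circ$, take $w$ as above and note that $Pw^jxw^{-j}P=0$ when $0<j<n$.

To prove $1^\circ$, we may pass to $2\times2$ matrices and assume that $x$ is a self-adjoint contraction. A unit vector $\xi=p\xi$ has the form $\sqrt t\,\xi_1+\sqrt{1-t}\,\xi_2$, with unit vectors $\xi_1=P\xi_1$ and $\xi_2=P^\perp\xi_2$. The compression of $x$ to their span is a contraction $\bigl(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&0\end{smallmatrix}\bigr)$, so that $|\beta|^2\leq1-|\alpha|$. As $t\leq\sqrt{t(1-t)}$, we get
$$|\langle x\xi,\xi\rangle|\leq t|\alpha|+2\sqrt{t(1-t)}\,(1-|\alpha|/2)\leq2\sqrt{t(1-t)}=\kappa_n \; . \qedhere$$
\end{proof}

Fix a free ultrafilter $\om$ on $\mathbb N$. We denote by $N^\om\subset M^\om$ the tracial ultrapowers and by $\bN\subset\bM$ the norm ultrapowers. Let $\rho:\bM\to M^\om$ be the quotient map and $\bJ$ its kernel. We also write $E$ for the expectation of $M^\om$ onto $B$ and for its composition with $\rho$. Projections, partitions and unitaries in either ultrapower can be represented by sequences of the same kind.

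We use the following case of Popa's free independence theorem (see \cite{P95} and \cite[Theorem 0.1]{P14}). \emph{If $B\subset X\subset M^\om$ and $X$ is a von Neumann algebra with separable predual, there is a Haar unitary $u\in N^\om$ such that $X$ and $B\vee\{u\}''$ are free with amalgamation over $B$.}

\begin{definition}
Let $B\subset A\subset M$ be a C$^*$-algebra. A partition $p_1,\ldots,p_n$ in $\bN$ is \emph{norm free from $A$} if
\begin{enumlist}
\item the $\rho(p_i)$ have trace $1/n$ and generate, with $B$, an algebra that is free from $A$ over $B$;
\item $\rho$ is isometric on $C^*(A,p_1,\ldots,p_n)$.
\end{enumlist}
\end{definition}

For such a partition, norms in $C^*(A,p_1,\ldots,p_n)$ can be estimated by Lemma \ref{lem.free}.

For $N=M$, the next proposition follows from \cite[Theorem 1.1]{R26}. We include a proof of the relative form. It follows Robert's scheme: lift a free element, cover the defect by a central element as in \cite{K06}, and repair the lift. Our repair is a rotation, modeled on the deformation of \cite{PS86}, where Robert uses Toeplitz--Pimsner algebras.

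\begin{proposition}\label{prop.transfer}
For every separable C$^*$-algebra $B\subset A\subset M$ and every $n\geq2$, there is a partition $p_1,\ldots,p_n$ in $\bN$ that is norm free from $A$.
\end{proposition}

\begin{proof}
We may assume that $A$ contains a partition $f_1,\ldots,f_n\in N$ into projections of trace $1/n$. By Popa's theorem, take a unitary $u\in\bN$ such that $\rho(u)$ is a Haar unitary that is free from $A$ over $B$. We construct a unitary $u'\in\bN$ with $\rho(u')=\rho(u)$ such that $\rho$ is injective on $C^*(A,u')$. Then $p_i=u'f_iu'^*$ is the required partition.

Let $\cA$ be the universal C$^*$-algebra generated by $A$ and a unitary $z$ commuting with $B$. Let $\pi:\cA\to\bM$ be the identity on $A$, with $\pi(z)=u$. Put $\Lambda=\rho\circ\pi$ and $I=\ker\Lambda$. Since the trace of $M^\om$ is faithful, $\Lambda(\cA)$ is the reduced amalgamated free product of $A$ and $B\ot C(\mathbb T)$.

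A \emph{reduced word} of length $m\geq0$ is a product $w=a_0z^{\epsilon_1}a_1\cdots z^{\epsilon_m}a_m$, with $a_j\in A$ and $\epsilon_j=\pm1$, such that $E(a_j)=0$ whenever $0<j<m$ and $\epsilon_j\neq\epsilon_{j+1}$. Reduced words span a dense subspace of $\cA$, and $E(\pi(w))=0$ if $m\geq1$. For $0\leq r\leq1$, there is a unital completely positive map $S_r$ on $\Lambda(\cA)$ with $S_r(\Lambda(w))=r^m\Lambda(w)$. It is the free product, in the sense of \cite[Theorem 2.2]{BD01}, of the identity on $A$ and the Poisson kernel on $B\ot C(\mathbb T)$.

\emph{Definition of $u'$.} By Lemma \ref{lem.small} below, we can choose a positive contraction $h\in\bN\cap\bJ$ that commutes with $\pi(\cA)$ and is a unit for $\pi(I)$, then a projection $e\in\bN\cap\bJ$ with $eh=h$, and then $v\in\bN$ with
\begin{equation}\label{eq.v}
v^*yv=E(y)e\quad\text{and}\quad eyv=0\quad\text{for all}\;\;y\in\pi(\cA) \; .
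\end{equation}
In particular, $v^*v=e$ and $ev=0$. Put $c=1-h$ and $s=(1-c^2)^{1/2}$, and define
$$\Theta=1-h-vhv^*+vs-sv^* \; .$$
This is a unitary in $\bN$: it is $\bigl(\begin{smallmatrix}ec&-s\\ s&ec\end{smallmatrix}\bigr)$ under $e+vv^*$ and the identity elsewhere. Also, $\rho(\Theta)=1$. Put $u'=u\Theta$ and define $\pi':\cA\to\bM$ as the identity on $A$, with $\pi'(z)=u'$. Since $\rho\circ\pi'=\Lambda$, it remains to prove that $\pi'(I)=0$.

\emph{Reduction to a compression.} Represent $\bM$ faithfully on a Hilbert space $\cH$. Let $\cK$ be the closure of $h\cH$ and $\cL$ the closed span of $\pi(\cA)v\cK$. Both are $\pi$-invariant, and $\cK\perp\cL$ by \eqref{eq.v}. The unitary $\Theta$ is the identity on $(\cK\oplus v\cK)^\perp$, and
\begin{equation}\label{eq.theta}
\Theta^{\pm1}\xi=c\xi\pm vs\xi\quad\text{for all}\;\;\xi\in\cK \; .
\end{equation}
On $(\cK\oplus\cL)^\perp$, we have $\pi'=\pi$ and $h=0$, so that $\pi'(I)$ vanishes there.

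Let $\cH_1$ be the closed span of $\pi'(\cA)\cK$. It contains $\Theta^*\xi=u'^*u\xi$ for all $\xi\in\cK$. Since $s\cK$ is dense in $\cK$, it contains $v\cK$. So $\cH_1$ is invariant under $\Theta^{\pm1}$, hence under $u^{\pm1}$, and therefore contains $\cK\oplus\cL$. Denote by $\psi(y)$ the compression of $\pi'(y)$ to $\cK$. As $I$ is an ideal, it now suffices to prove that $\psi(I)=0$.

\emph{Computation of $\psi$.} Let $\cL_{1}$ be the closed span of all $\pi(w)v\cK$, where $w$ is a reduced word starting with $z$. Let $\cL_{-1}$ be the closed span of $v\cK$ and all $\pi(w)v\cK$, where $w$ is a reduced word starting with $z^{-1}$. By \eqref{eq.theta},
$$u'^{\epsilon}\xi\in cu^\epsilon\xi+\cL_\epsilon\quad\text{for all}\;\;\xi\in\cK \; ,\;\epsilon=\pm1 \; .$$
By \eqref{eq.v}, $\Theta$ is the identity on $yv\cK$ for every centered $y\in\pi(\cA)$. Let $a\in A$ and assume that $\epsilon=\epsilon'$ or $E(a)=0$. Then $\Theta$ is the identity on $a\cL_{\epsilon'}$ if $\epsilon=1$, and on $u^*a\cL_{\epsilon'}$ if $\epsilon=-1$. In both cases,
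$$u'^\epsilon a\cL_{\epsilon'}=u^\epsilon a\cL_{\epsilon'}\subset\cL_\epsilon \; .$$
By induction, $\pi'(w)\xi\in c^m\pi(w)\xi+\cL_{\epsilon_1}$ for every $\xi\in\cK$ and every reduced word $w$ of length $m$ starting with $z^{\epsilon_1}$. Thus, $\psi(w)=c^m\pi(w)|_\cK$ for all reduced words.

Let $y=\sum_m y_m$ be a finite sum, with $y_m$ in the span of the reduced words of length $m$. In an irreducible representation of $C^*(c,\pi(\cA))$, the central element $c$ becomes a scalar $r\in[0,1]$. If $r=0$, the image of $\sum_m c^m\pi(y_m)$ has norm at most $\|y_0\|=\|S_0(\Lambda(y))\|$. If $r>0$, the representation kills $\pi(I)$, because $c\pi(I)=0$, and the image has norm at most $\|S_r(\Lambda(y))\|$. Hence $\|\psi(y)\|\leq\|\Lambda(y)\|$. By density, $\psi(I)=0$.
\end{proof}

It remains to construct $h$, $e$ and $v$. Finite index enters in $1^\circ$ below, and $3^\circ$ is an application of \emph{so}-paving.

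\begin{lemma}\label{lem.small}
Let $D\subset\bM$ be a separable unital C$^*$-subalgebra.
\begin{enumlist}
\item For every separable $X\subset\bJ$, there is a projection $e\in\bN\cap\bJ$ with $ex=x=xe$ for all $x\in X$.
\item There is a positive contraction $h\in\bN\cap\bJ$ that commutes with $D$ and is a unit for $D\cap\bJ$.
\item For every projection $e\in\bN\cap\bJ$, there is a $v\in\bN$ with $v^*yv=E(y)e$ and $eyv=0$ for all $y\in D$.
\end{enumlist}
\end{lemma}

\begin{proof}
$1^\circ$ Represent a strictly positive element $b$ of $C^*(X)$ by positive elements $b_m\in M$. Then $\beta_m=\|b_m\|_2^{1/2}$ tends to $0$ along $\om$. The projection $1_{(\beta_m,\infty)}(b_m)$ has trace at most $\beta_m^2$, so it lies under a projection $e_m\in N$ of trace at most $d\beta_m^2$. Since $\|(1-e_m)b_m\|\leq\beta_m$, we can take $e=(e_m)$.

For $2^\circ$ and $3^\circ$, by the usual diagonal argument \cite[Lemma A.1]{K06}, it is enough to satisfy finitely many of the conditions up to an arbitrarily small error.

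$2^\circ$ By $1^\circ$, choose projections $e_0\leq e_1\leq\cdots$ in $\bN\cap\bJ$ such that $e_0$ is a unit for $D\cap\bJ$ and $e_{j+1}$ is a unit for $De_jD$. Put $f_j=e_j-e_{j-1}$. For $y\in D$ and $j\geq1$, we have $[e_j,y]=f_jyf_{j+1}-f_{j+1}yf_j$. So $h_m=\frac1m\sum_{j=1}^m e_j$ satisfies $\|[h_m,y]\|\leq2\|y\|/m$ and $h_me_0=e_0$.

$3^\circ$ Fix $\delta>0$ and a finite set $F\subset D$. By Popa's theorem and Lemma \ref{lem.free}.$1^\circ$, there is a projection $f\in\bN$ with $\rho(f)\neq0$ such that for all $y\in F$,
$$f(y-E(y))f=a_y+j_y\quad\text{with}\quad\|a_y\|\leq\delta \; ,\;\;j_y\in\bJ \; .$$
Let $g\in\bN\cap\bJ$ be a projection that is a unit for all $j_y$ and $ey$, $y\in F$. Represent $e,f,g$ by projections $e_m,f_m,g_m\in N$. Along $\om$, we have $\tau(f_m\wedge(1-g_m))\geq\tau(f_m)-\tau(g_m)>\tau(e_m)$. So there is a $v\in\bN$ with $v^*v=e$, $fv=v$ and $gv=0$. Then $eyv=0$ and, as $v$ commutes with $B$, we get $v^*yv-E(y)e=v^*a_yv$.
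\end{proof}

\section{Paving size for arbitrarily many elements}

The constant $\kappa_n$ was shown in \cite{PV15} to be sharp for certain singular MASAs. There, the projections have to lie in a given abelian algebra. Here, they can be chosen anywhere in $N$, with full knowledge of the elements to be paved. We prove that this freedom is of no use for large sets.

The lower bound is an analogue of the Alon--Boppana theorem \cite{N91}. It is proved by changing one summand of a resolvent at a time, a device familiar from \cite{BSS12}.

\begin{theorem}\label{thm.all}
Let $n\geq2$ be an integer and $0<\delta<\kappa_n$.
\begin{enumlist}
\item For every finite set $F\subset M$ of centered elements, there is a partition $p_1,\ldots,p_n$ in $N$ such that $\|\sum_ip_ixp_i\|\leq(\kappa_n+\delta)\|x\|$ for all $x\in F$.
\item There is a finite set $F\subset N$ of self-adjoint elements of trace zero, with cardinality only depending on $n$ and $\delta$, such that for all unitaries $u_1,\ldots,u_n\in M$,
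$$\Bigl\|\frac1n\sum_{i=1}^n u_ixu_i^*\Bigr\|>(\kappa_n-\delta)\|x\|\quad\text{for some}\;\;x\in F \; .$$
\end{enumlist}
\end{theorem}

\begin{proof}
$1^\circ$ Take a partition in $\bN$ that is norm free from $C^*(B,F)$, apply Lemma \ref{lem.free}.$1^\circ$ and represent the partition by a sequence of partitions in $N$.

$2^\circ$ Put $z=\kappa_n-\delta/2$ and write $z=2\sqrt{s(1-s)}$ with $0<s<1/n$. For a large integer $r$, define
$$\Omega=\Bigl\{\sigma\in\{\pm1\}^r\;\Big|\;\Bigl|\sum_j\sigma_j\Bigr|\leq r^{2/3}\Bigr\} \; .$$
Let $\partial\Omega$ be the set of $\sigma\in\Omega$ that leave $\Omega$ after changing one coordinate. By Chebyshev's inequality, $|\partial\Omega|/|\Omega|\to0$ as $r\to\infty$. Fix $r$ such that
\begin{equation}\label{eq.r}
2r^{-1/3}\leq\frac\delta4\quad\text{and}\quad sn+\frac8\delta\,\frac{|\partial\Omega|}{|\Omega|}<1 \; .
\end{equation}
Choose a partition $e_1,\ldots,e_r$ in $N$ with $\tau(e_j)=1/r$. Put $x_\sigma=\sum_j\sigma_je_j$ and $F=\{x_\sigma-\tau(x_\sigma)\mid\sigma\in\Omega\}$.

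Assume that the conclusion fails for $u_1,\ldots,u_n$, and put $b_j=\frac1n\sum_iu_ie_ju_i^*$. These elements are positive, have sum $1$, and their supports have trace at most $n/r$. For $\sigma\in\Omega$, we have $|\tau(x_\sigma)|\leq r^{-1/3}$, and therefore
$$\sum_j\sigma_jb_j\leq\kappa_n-\delta+2r^{-1/3}\leq z-\delta/4 \; .$$
So $G_\sigma=(z-\sum_j\sigma_jb_j)^{-1}$ satisfies $0\leq G_\sigma\leq4/\delta$. Taking the trace of $(z-\sum_j\sigma_jb_j)G_\sigma=1$ and summing over $\sigma$, we get
\begin{equation}\label{eq.sum}
|\Omega|=\sum_{j=1}^r\sum_{\sigma\in\Omega}(z-\sigma_j)\,\tau(b_jG_\sigma) \; .
\end{equation}

Fix $j$ and consider two elements of $\Omega$ that only differ in the $j$-th coordinate. Denote their resolvents by $G_\pm$, according to the value of this coordinate. Then $G_\pm^{-1}=G_0^{-1}\mp b_j$, where $G_0$ is positive and invertible. Put $\gamma=b_j^{1/2}G_0b_j^{1/2}\geq0$. Since $G_0^{-1}-b_j\geq\delta/4$, we have $\|\gamma\|<1$. The resolvent identity gives $b_j^{1/2}G_\pm b_j^{1/2}=\gamma(1\mp\gamma)^{-1}$. So the two corresponding terms in \eqref{eq.sum} add up to
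$$\tau\Bigl((z-1)\frac{\gamma}{1-\gamma}+(z+1)\frac{\gamma}{1+\gamma}\Bigr)=2\,\tau(\phi(\gamma)) \; ,\quad\text{where}\quad\phi(y)=\frac{y(z-y)}{1-y^2} \; .$$
We have $\phi(0)=0$, and $\phi\leq s$ on $[0,1)$ because
$$s(1-y^2)-y(z-y)=\bigl(\sqrt s-\sqrt{1-s}\,y\bigr)^2 \; .$$
The support of $\gamma$ has trace at most $n/r$, so that $\tau(\phi(\gamma))\leq sn/r$.

Thus, all terms in \eqref{eq.sum} that can be paired in this way contribute at most $sn|\Omega|$. Every other term has $\sigma\in\partial\Omega$ and is at most $8\delta^{-1}\tau(b_j)$. Altogether, $|\Omega|\leq sn|\Omega|+8\delta^{-1}|\partial\Omega|$, contradicting \eqref{eq.r}.
\end{proof}

\begin{corollary}\label{cor.all}
For $0<\eps<1$, put $\nu(\eps)=2\eps^{-2}(1+\sqrt{1-\eps^2})$. Every finite index inclusion of II$_1$ factors satisfies
$$\lceil\nu(\eps)\rceil\leq\rD_\infty(N\subset M;\eps)\leq\rn_\infty(N\subset M;\eps)\leq\lfloor\nu(\eps)\rfloor+1 \; .$$
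The lower bound is witnessed by a set of self-adjoint elements of $N$ with trace zero, whose cardinality is bounded in terms of $\eps$.
\end{corollary}

\begin{proof}
The function $\kappa_n$ is strictly decreasing for $n\geq2$, and $\kappa_{\nu(\eps)}=\eps$. For the upper bound, apply Theorem \ref{thm.all}.$1^\circ$ with $n=\lfloor\nu(\eps)\rfloor+1$. For the lower bound, take the union of the sets given by Theorem \ref{thm.all}.$2^\circ$ for $2\leq n<\nu(\eps)$, with $\delta=\kappa_n-\eps$. One unitary never suffices, because $\eps<1$.
\end{proof}

\section{Paving size for a fixed number of elements}

For Kadison--Singer paving, and for paving over any MASA of a II$_1$ factor, already one element may require $\eps^{-2}$ projections \cite[Proposition 5.4]{PV14}. Over a subfactor, the projections can be rotated, and this changes the order of magnitude.

\begin{theorem}\label{thm.few}
For every integer $k\geq1$ and every $d\geq1$, there is a constant $C(k,d)$ such that all inclusions of II$_1$ factors of index $d$ satisfy
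$$1+\eps^{-1}\leq\rD_k(N\subset M;\eps)\leq\rn_k(N\subset M;\eps)\leq C(k,d)\,\eps^{-1}\quad\text{for all}\;\;0<\eps<1 \; .$$
\end{theorem}

The rotation is constructed in Jones' basic construction $M_1=\langle M,e_N\rangle$, acting on $L^2(M)$. We have $[M_1:N]=d^2$. Put $B_1=N'\cap M_1$, which contains $e_N$, and denote by $E_1$ the trace preserving expectation onto $B_1$. Note that $E_1|_M=E$, because both are obtained by averaging over the unitaries of $N$. The Pimsner--Popa inequality gives
\begin{equation}\label{eq.pp}
\|w\|\leq\sqrt d\,\|we_N\|\quad\text{and}\quad\|w\|\leq\sqrt d\,\|e_Nw\|\quad\text{for all}\;\;w\in M \; .
\end{equation}

Since $M_1e_N=Me_N$ (see \cite[Lemma 1.2]{PP86}), for $b\in B_1$ and $x\in M$ there is a unique $b\cdot x\in M$ with $bxe_N=(b\cdot x)e_N$. This is the restriction to $M$ of the action of $B_1$ on $L^2(M)$, and $\|b\cdot x\|\leq\sqrt d\,\|b\|\,\|x\|$. The action commutes with left and right multiplication by $N$. So it preserves the space $B$ of $N$-central vectors, as well as its orthogonal complement. Finally, the canonical conjugation $J$ on $L^2(M)$ satisfies $JB_1J=B_1$.

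\begin{lemma}\label{lem.rotate}
Let $x_1,\ldots,x_k\in M$ be centered self-adjoint contractions. Let $A\subset M_1$ be the C$^*$-algebra generated by $B_1$ and all $B_1\cdot x_j$. Let $n\geq2$ and let $p_1,\ldots,p_n$ be a partition in $\bN$ that is norm free from $A$, for the inclusion $N\subset M_1$. Then there is a $W=-W^*\in\bN$ such that for all $i,j$,
$$\|Wp_i\|\leq Cn^{-1/2}\quad\text{and}\quad\|p_ie^{-W}x_je^Wp_i\|\leq Cn^{-1} \; ,$$
where $C$ only depends on $k$ and $d$.
\end{lemma}

\begin{proof}
Put $t=1/n$ and $\Phi(y)=\sum_ip_iyp_i$, and let $p$ be any of the $p_i$. Note that $p$ commutes with $B_1$. All implicit constants only depend on $k$ and $d$. We apply Lemma \ref{lem.free} over $B_1$, where $|a|_2\leq d\|a\|_2$ by \eqref{eq.two}. We extend $E_N$ to $\bM$, so that \eqref{eq.pp} and the formula $e_Nwe_N=E_N(w)e_N$ hold for all $w\in\bM$.

\emph{Definition of $W$.} Define positive elements of $M_k(B_1)$ by
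$$G=\bigl(E_1(x_je_Nx_l)\bigr)_{j,l} \; ,\qquad\overline G=(JG_{jl}J)_{j,l} \; ,\qquad\Gamma=G+\overline G \; .$$
They act on $M^k$. Write the spectral decomposition $\Gamma=\sum_\lambda\lambda Q_\lambda$, which has at most $kd^2$ terms. Put $x=(x_1,\ldots,x_k)$ and $x^\lambda=Q_\lambda\cdot x$, so that $x=\sum_\lambda x^\lambda$. The entries $x_j^\lambda$ belong to $A$, are centered and have norm $O(1)$. They are self-adjoint, because $\Gamma$ commutes with $J\oplus\cdots\oplus J$. From $x_j^\lambda e_N=\sum_l(Q_\lambda)_{jl}x_le_N$, we get
\begin{equation}\label{eq.gram}
E_1(x_je_Nx_l^\lambda)=(GQ_\lambda)_{jl}\quad\text{and}\quad\sum_j\|x_j^\lambda\|_2^2=d\,(\Tr\ot\tau)(Q_\lambda GQ_\lambda)\leq kd\lambda \; .
\end{equation}
So by Lemma \ref{lem.free}.$3^\circ$,
\begin{equation}\label{eq.low}
\|px_j^\lambda p\|=O(t)\quad\text{if}\;\;\lambda\leq t \; .
\end{equation}

Let $Y$ be the family of the elements $\lambda^{-1/2}x_l^\lambda$, indexed by the pairs $(\lambda,l)$ with $\lambda>t$. It has $O(1)$ members. Every $y\in Y$ is centered and self-adjoint, with $\|y\|_2=O(1)$ and $\|y\|=O(t^{-1/2})$. We define
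$$T=\sum_{y\in Y}E_N(y\Phi(y))\quad\text{and}\quad W=T^*-T \; .$$

\emph{Two estimates.} Let $y\in Y$ and let $a\in A$ with $\|a\|\leq2$. By Lemma \ref{lem.free}.$3^\circ$,
\begin{equation}\label{eq.basic}
\|\Phi(y)\|=O(\sqrt t) \; ,\qquad\|yap\|=O(1) \; ,\qquad\|payp-E_1(ay)p\|=O(\sqrt t) \; .
\end{equation}
We claim that moreover, if $\|a\|\leq1$,
\begin{equation}\label{eq.claim}
\|y\Phi(y)ap\|=O(\sqrt t)\quad\text{and}\quad\|pa\Phi(y)yp\|=O(t) \; .
\end{equation}
When $a\in B_1$, these elements equal $(yp)(pyp)a$ and $a(pyp)^2$, so that \eqref{eq.claim} follows from \eqref{eq.basic}. It thus suffices to treat centered $a$ with $\|a\|\leq2$.

Write $\Phi(y)=ty+\Psi$. By \eqref{eq.basic}, the term $ty$ contributes
$$t\|y^2ap\|\leq t\|y\|\,\|yap\|=O(\sqrt t)\quad\text{and}\quad t\|pay^2p\|\leq t\|ya^*p\|\,\|yp\|=O(t) \; .$$
We have $\|\Psi\|=O(\sqrt t)$, and $\Psi=P^\perp\Psi+P\Psi P^\perp$ by Lemma \ref{lem.free}.$4^\circ$. Using Lemma \ref{lem.free}.$2^\circ$, we find
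\begin{align*}
\|y\Psi ap\|&\leq\|\Psi\|\bigl(\|yP^\perp\|\,\|a\|+\|y\|\,\|P^\perp ap\|\bigr)=O(\sqrt t) \; ,\\
\|pa\Psi yp\|&\leq\|\Psi\|\bigl(\|P^\perp a^*p\|\,\|yp\|+\|a\|\,\|P^\perp yp\|\bigr)=O(t) \; .
\end{align*}
This proves \eqref{eq.claim}.

\emph{Terms of order at least two.} For $a\in\{1,x_1,\ldots,x_k\}$, we have
$$e_NTap=\sum_ye_N\,y\Phi(y)(e_Na)p\quad\text{and}\quad e_NT^*ap=\sum_ye_N\,\Phi(y)\,y(e_Na)p \; .$$
By \eqref{eq.pp}, \eqref{eq.basic} and \eqref{eq.claim}, it follows that $\|Wap\|=O(\sqrt t)$. This includes the first assertion of the lemma.

Since $W$ is skew-adjoint, functional calculus gives $\|(e^W-1)p\|\leq\|Wp\|$ and $e^W=1+W+WZW$ with $\|Z\|\leq1/2$. Therefore,
\begin{equation}\label{eq.taylor}
\bigl\|pe^{-W}x_je^Wp-p(x_j+[x_j,W])p\bigr\|\leq\|Wx_jp\|\,\|Wp\|+\|Wp\|^2=O(t) \; .
\end{equation}

\emph{The term of order one.} By \eqref{eq.claim},
$$px_jT^*p\,e_N=\sum_yp(x_je_N)\Phi(y)yp\,e_N=O(t) \; ,$$
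so that $px_jT^*p=O(t)$. By \eqref{eq.basic},
\begin{align*}
px_jTp\,e_N&=\sum_y(px_je_Nyp)(pyp)e_N=\sum_yE_1(x_je_Ny)\,pyp\,e_N+O(t)\\
&=\sum_yp\bigl(E_1(x_je_Ny)\cdot y\bigr)p\,e_N+O(t) \; .
\end{align*}
Using \eqref{eq.pp} and the first formula in \eqref{eq.gram}, we obtain
$$px_jTp=\sum_{\lambda>t}\lambda^{-1}\,p\,(G\cdot x^\lambda)_j\,p+O(t) \; .$$
The adjoint of $(G\cdot x^\lambda)_j$ is $(\overline G\cdot x^\lambda)_j$, and $(G+\overline G)\cdot x^\lambda=\lambda x^\lambda$. Since $p[x_j,W]p$ is the sum of $px_jT^*p-px_jTp$ and its adjoint, we conclude that
$$p[x_j,W]p=-\sum_{\lambda>t}px_j^\lambda p+O(t) \; .$$
Together with \eqref{eq.low} and \eqref{eq.taylor}, this gives $pe^{-W}x_je^Wp=O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.few}]
Let $x_1,\ldots,x_k$ be centered and self-adjoint, of norm one, and let $n\geq2$. Proposition \ref{prop.transfer}, applied to $N\subset M_1$, provides a partition as in Lemma \ref{lem.rotate}. Representing $(e^Wp_ie^{-W})_i$ by partitions in $N$, we find one that paves all $x_j$ with error at most $(C+1)/n$. This proves the upper bound.

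For the lower bound, put $n=\rD_1(N\subset M;\eps)\geq2$ and let $q\in N$ be a projection of trace $0<\alpha<1/n$. An average of at most $n$ unitary conjugates of $q$ has a nonzero kernel, so that its distance to $\alpha1$ is at least $\alpha$. Thus, $\alpha\leq\eps(1-\alpha)$. Letting $\alpha\to1/n$, we get $n\geq1+\eps^{-1}$.
\end{proof}

The lower bound cannot be improved in general. The proof below is elementary and uses Fourier projections as in \cite[Lemma 1.3]{P22}.

\begin{proposition}\label{prop.one}
Every II$_1$ factor $N$ satisfies
$$\lceil\eps^{-1}\rceil+1\leq\rD_1(N\subset N;\eps)\leq\rn_1(N\subset N;\eps)\leq\lfloor\eps^{-1}\rfloor+2 \; .$$
\end{proposition}

\begin{proof}
By norm approximation, it suffices to show that a self-adjoint contraction $x$ with trace zero and finite spectrum can be paved by $n\geq2$ projections with error at most $1/(n-1)$. Matching pieces of the positive and negative spectral projections, we write $x$ as a finite direct sum of elements of trace zero with at most two spectral values. So we may assume that $x=c(q-\alpha)$, where $q$ is a projection of trace $0<\alpha\leq1/2$ and $|c|\leq(1-\alpha)^{-1}$.

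Put $\beta=n\alpha$ and write $N=M_n(\C)\ot Q$. If $q_1,\ldots,q_n\in Q$ are projections with $\sum_j\tau(q_j)=\beta$, then $q$ is unitarily conjugate to $\operatorname{diag}(q_1,\ldots,q_n)$. The rank one projections $p_i$ onto the Fourier basis of $\C^n$ compress this matrix to $p_i\ot\frac1n\sum_jq_j$. So we have to choose the $q_j$ such that
$$\Bigl\|\sum_jq_j-\beta\Bigr\|\leq\frac{n-\beta}{n-1} \; .$$
If $\beta\leq1$, take them mutually orthogonal.

If $1<\beta\leq n/2$, the right hand side exceeds $1/2$. Three rank one projections in $M_2(\C)$ can have sum $3/2$. Hence every scalar in $\frac12\mathbb Z\cap[1,n/2]$ is a sum of $n$ projections in $M_2(\C)$, some of which may be $0$ or $1$. Use the two such scalars closest to $\beta$ on complementary corners of $Q$, choosing the traces of the corners so that the average is $\beta$. The resulting error is at most $1/2$.
\end{proof}

\section{Paving over subfactors with the same index}

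The bounds in Corollary \ref{cor.all} do not depend on the inclusion. We now show that $\rn_1$ and $\rD_1$ do, even among inclusions with a given index. We denote by $R$ the hyperfinite II$_1$ factor and use Jones' locally trivial subfactors \cite{J83}.

\begin{theorem}\label{thm.index}
There is a universal constant $C_0$ with the following property. For every $0<\eps<1$ and every large enough integer $r$, there is a subfactor $N\subset R$ of index $r^2$ with
$$\rn_1(N\subset R;\eps)\leq C_0\,\eps^{-1} \; ,\qquad\text{while}\qquad\rD_1(R\subset R\ot M_r(\C);\eps)\geq\nu(\eps)>2\eps^{-2} \; .$$
So for $\eps<2/C_0$, neither $\rn_1$ nor $\rD_1$ is a function of the index.
\end{theorem}

\begin{proof}
Let $F\subset R$ be the finite set given by Corollary \ref{cor.all}, normalized to consist of elements of norm one. For $r\geq|F|$, form the diagonal matrix in $R\ot M_r(\C)$ whose entries are the elements of $F$, followed by zeros. It is centered, and averaging it over unitaries of $R$ means averaging all elements of $F$ simultaneously. This proves the lower bound.

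For $r\geq3$, take $0<\alpha<1/2$ with $\alpha^{-1}+(1-\alpha)^{-1}=r^2$. Put $\eta=\alpha/(1-\alpha)$, which tends to $0$ as $r\to\infty$. Choose a projection $f\in R$ of trace $\alpha$ and an isomorphism $\theta:(1-f)R(1-f)\to fRf$. The subfactor
$$N=\{a+\theta(a)\mid a\in(1-f)R(1-f)\}$$
has index $r^2$ and relative commutant $B=\C f+\C(1-f)$. Moreover, $Nf=fRf$ and $N(1-f)=(1-f)R(1-f)$. In the rest of the proof, all implicit constants are universal.

Let $x\in R$ be a centered self-adjoint contraction. We can write
$$x=x_1(1-f)+x_2f+z+z^* \; ,$$
where $x_1,x_2\in N$ are self-adjoint contractions of trace zero and $z=(1-f)xf$. By polar decomposition, $z=vb$, where $b\in N$ is a positive contraction, $v^*v=f$ and $vv^*=q(1-f)$ for a projection $q\in N$ of trace $\eta$.

We first make $z$ small in $2$-norm, using two projections. By Lyapunov's convexity theorem, applied in a MASA of $N$ containing $b$, there is a projection $g_0\in N$ that commutes with $b$ and satisfies $\tau(g_0)=1/2$ and $\tau(g_0x_1)=\tau(g_0x_2)=0$. Write $v(1-g_0)v^*=q'(1-f)$ with $q'\leq q$ a projection in $N$, and put
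$$g_1=q'+\bigl(g_0\wedge(1-q)\bigr) \; ,\qquad g_2=1-g_1 \; .$$
Then $\|g_1-g_0\|_2\leq2\sqrt\eta$ and $g_1v=v(1-g_0)$. Hence,
$$g_1zg_1=vb(1-g_0)g_1\quad\text{and}\quad g_2zg_2=vbg_0(1-g_1) \; .$$

Fix $g\in\{g_1,g_2\}$ and put $z'=gzg$. We have just seen that $z'=vb'$ for a contraction $b'\in N$ with $\|b'\|_2\leq2\sqrt\eta$. Therefore,
$$E(z')=0 \; ,\qquad E(z'^*z')\leq4\eta \; ,\qquad E(z'z'^*)\leq E(vv^*)\leq\eta \; .$$
We now work in $gNg\subset gRg$. Its relative commutant is $Bg$, with expectation $w\mapsto\tau(g)^{-1}E(w)g$, and $\tau(g)=1/2+O(\sqrt\eta)$. Write $gx_jg=x_j'+\beta_jg$, where $x_j'$ has trace zero and $|\beta_j|=O(\sqrt\eta)$. Fix $n\geq2$. When $r$ is large enough, depending only on $n$, we have in this corner
$$|\beta_j|\leq1/n \; ,\qquad|z'|_2\leq1/n \; ,\qquad|z'^*|_2\leq1/n \; .$$

Take a partition $p_1,\ldots,p_n$ of $g$ that is norm free from $C^*(Bg,x_1',x_2',z')$. It is then also norm free from $C^*(g,x_1',x_2')$ for the trivial inclusion $gNg\subset gNg$. Apply Lemma \ref{lem.rotate} to this trivial inclusion and the two contractions $x_j'/2$. We find $W$ such that $U=e^W$ satisfies
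$$\|(U-1)p_i\|=O(n^{-1/2})\quad\text{and}\quad\|p_iU^*x_j'Up_i\|=O(n^{-1}) \; ,$$
with universal constants. By Lemma \ref{lem.free}.$3^\circ$, we have $\|p_iz'p_i\|=O(n^{-1})$, while $\|z'p_i\|$ and $\|z'^*p_i\|$ are $O(n^{-1/2})$. Writing $Up_i=p_i+(U-1)p_i$, we get $\|p_iU^*z'Up_i\|=O(n^{-1})$.

Since $f$ commutes with $U$ and $p_i$, it follows that $\|p_iU^*xUp_i\|=O(n^{-1})$. Doing this for $g=g_1$ and $g=g_2$, and passing to representing sequences, we have paved $x$ by $2n$ projections of $N$ with error $O(n^{-1})$. It remains to take $n$ of order $\eps^{-1}$.
\end{proof}

\begin{remark}
Three points are left open. When $\nu(\eps)$ is an integer in Corollary \ref{cor.all}, or $\eps^{-1}$ is an integer in Proposition \ref{prop.one}, the upper and lower bounds differ by $1$, because we only reach the optimal error up to an arbitrarily small $\delta$. Next, our constant $C(k,d)$ is polynomial in $k$ and $d$, but we do not know its optimal growth. It cannot be bounded in $k$, by Corollary \ref{cor.all}, nor in $d$, by Theorem \ref{thm.index}. Finally, the two inclusions in Theorem \ref{thm.index} have different standard invariants. So for finite $k$, we do not decide the variant of Popa's last question in which the index is replaced by the standard invariant.
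\end{remark}

\end{document}
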